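\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Damping and stability of sound in a superfluid Bose-Fermi mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the lifetime of excitations below the pair-breaking threshold for a Bose-Einstein condensate (BEC) mixed with a superfluid Fermi gas. These excitations are undamped in the random phase approximation. At long wavelengths, we obtain the widths of both sound branches in closed form for arbitrary interaction strengths, including backaction and superfluid drag. The fast branch decays into the slow one at a rate $\propto k^5$, and the slow branch is absorbed by the fast one at a rate $\propto kT^4$. Where the modes hybridise, the Bose and Fermi decay amplitudes interfere, so that the widths depend on the sign of the Bose-Fermi scattering length. At shorter wavelengths, we express the energy transfer to the fermions through their exact structure factor. Finally, we show that in the BCS limit the induced interaction forbids all decays of the slow branch when the gap is below an explicit value. The fermions then remove the Beliaev damping of the BEC, in a window which extends to the pair-breaking threshold as the gap is reduced.
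\end{abstract}
\maketitle

The lifetime of sound is a sensitive probe of a superfluid. In liquid helium and in atomic gases, a phonon with momentum $k$ splits in two at a rate $\propto k^5$~\cite{Beliaev}, and it is absorbed by thermal phonons at a rate $\propto kT^4$~\cite{Hohenberg}. Both channels close when the dispersion bends downwards~\cite{Maris,Kurkjian2017}. Mixtures of Bose and Fermi superfluids~\cite{Barbut,Yao,Roy} carry two sound modes, and their kinematics is richer. Using a quasiparticle random phase approximation (QRPA), Kinnunen and Bruun found that the interaction induced by the fermions produces an avoided crossing in the BEC spectrum, as well as damping inside the pair-breaking continuum~\cite{KB}. Their modes are undamped below the continuum, and they left backaction and finite temperature as open problems. A recent path integral treatment also works at the random phase level~\cite{Liao}. Golden rule calculations with unmixed modes have shown that a BEC excitation emits Fermi phonons above a threshold momentum~\cite{ZZ}, and that the Landau damping of particle-like bosons is exponentially small at low temperature~\cite{SZ}. Decay between branches has also been studied for two-component Bose gases~\cite{TwoComp}, with explicit rates when the components are related by symmetry~\cite{RP}. To our knowledge, the widths of the coupled modes are not known for an asymmetric and strongly interacting mixture.

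Here, we determine these widths and find when they vanish. First, we derive the leading long wavelength damping of both branches. The result does not rely on the QRPA or on weak coupling of any kind. Second, we follow the widths through a long wavelength avoided crossing, where we find an interference effect which survives for arbitrarily weak Bose-Fermi coupling. Third, we treat the approach to a crossing at large momentum. Fourth, we show that in the BCS limit the density response of the fermions is monotonic along every ray $\omega=ck$ below the continuum. As a consequence, the fermions can make the phonons of the BEC stable against decay into any number of excitations.

Our system is a uniform, miscible mixture of bosons and spin-balanced fermions, with masses $m_{\rm B},m_{\rm F}$ and densities $n_{\rm B},n_{\rm F}$. The Hamiltonian is
\begin{equation}
H=H_{\rm B}+H_{\rm F}+{\mathcal T}_{\rm BF}\int\! d^3r\,\hat n_{\rm B}\hat n_{\rm F}.
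\end{equation}
The bosons interact with strength ${\mathcal T}_{\rm B}=4\pi a_{\rm B}/m_{\rm B}$, the fermions have scattering length $a_{\rm F}$ and pairing gap $\Delta$, and ${\mathcal T}_{\rm BF}=2\pi a_{\rm BF}/m_{\rm r}$ with $m_{\rm r}$ the reduced mass. We set $\hbar=k_{\rm B}=1$ and take unit volume. The width $\Gamma$ denotes the decay rate of a mode occupation, which is twice the amplitude damping.

We first recall the spectrum at weak Bose-Fermi coupling. The density response of a dilute BEC is $\chi_{\rm B}=n_{\rm B}k^2/[m_{\rm B}(\omega^2-\varepsilon_k^2)]$, where $\varepsilon_k=k(c_{\rm B}^2+k^2/4m_{\rm B}^2)^{1/2}$ and $c_{\rm B}^2={\mathcal T}_{\rm B}n_{\rm B}/m_{\rm B}$. Let $\chi$ be the response of the Fermi gas, and $c_{\rm F}$ its sound speed. Each gas feels the potential ${\mathcal T}_{\rm BF}\delta n$ from the other, so the modes obey ${\mathcal T}_{\rm BF}^2\chi_{\rm B}\chi=1$. In terms of the phase velocity $c=\omega/k$, this reads
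\begin{equation}
c^2=c_{\rm B}^2+\frac{k^2}{4m_{\rm B}^2}+\frac{n_{\rm B}{\mathcal T}_{\rm BF}^2}{m_{\rm B}}\chi(k,\omega).
\label{secular}
\end{equation}
This is the pole condition of Ref.~\cite{KB}. It treats the two gases symmetrically, and it contains the linear backaction provided that all roots are kept. By its spectral representation, $\chi$ decreases with $\omega^2$ wherever there is no spectral weight. A stable mixture therefore has one root $\omega_-$ below a sharp Fermi mode, and at most one root $\omega_+$ between that mode and the continuum. These are the two sound branches of the mixture~\cite{Khalatnikov,Shibata}, and the jump found in Ref.~\cite{KB} is a switch from one to the other.

To find their widths, we need the anharmonic terms. At low energy, the only degrees of freedom are the mass densities $\rho_i=m_in_i$ and the conjugate velocity potentials $\varphi_i$, with $i={\rm B},{\rm F}$. For any interaction strengths, Galilean and time reversal invariance give~\cite{AB,Nespolo}
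\begin{gather}
H=\int\! d^3r\Big[\frac12\sum_{ij}R_{ij}\nabla\varphi_i\cdot\nabla\varphi_j+e(\rho_{\rm B},\rho_{\rm F})\Big],\nonumber\\
R=\begin{pmatrix}\rho_{\rm B}-\rho_{\rm d}&\rho_{\rm d}\\ \rho_{\rm d}&\rho_{\rm F}-\rho_{\rm d}\end{pmatrix}.
\label{hydro}
\end{gather}
Here, $e$ is the exact ground state energy density, and $\rho_{\rm d}(\rho_{\rm B},\rho_{\rm F})$ is the Andreev-Bashkin drag. The omitted terms have at least two more gradients, or at least four phonon fields. Each extra loop costs a factor $\propto k^4$, or $\propto k^2$ for nearly collinear phonons. The golden rule applied to \eqref{hydro} thus gives the exact leading power of the widths, as it does for a single superfluid~\cite{Kurkjian2017}. The gradient terms matter only through the sign of the curvature in $\omega_{\lambda k}=c_\lambda k+\beta_\lambda k^3+\ldots$, and we exclude the isolated points $\beta_\lambda=0$.

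Let $K_{ij}=\partial_i\partial_je$ with $\partial_i=\partial/\partial\rho_i$. The sound speeds $c_+>c_-$ follow from $RKX_\lambda=c_\lambda^2X_\lambda$. We define $Y_\lambda=R^{-1}X_\lambda$ and normalise $X_\lambda\cdot Y_\mu=\delta_{\lambda\mu}$. The canonical transformation $\delta\rho_i=\sum_\lambda X^i_\lambda\sigma_\lambda$, $\varphi_i=\sum_\lambda Y^i_\lambda\vartheta_\lambda$ turns the energy density, to third order, into
\begin{multline}
\frac12\sum_\lambda\left[(\nabla\vartheta_\lambda)^2+c_\lambda^2\sigma_\lambda^2\right]\\
+\sum_{\lambda\mu\nu}\sigma_\lambda\left[\frac{E_{\lambda\mu\nu}}6\sigma_\mu\sigma_\nu+\frac{D_{\lambda;\mu\nu}}2\nabla\vartheta_\mu\cdot\nabla\vartheta_\nu\right],
\end{multline}
with the thermodynamic coefficients
\begin{align}
E_{\lambda\mu\nu}&=\sum_{ijl}X^i_\lambda X^j_\mu X^l_\nu\,\partial_i\partial_j\partial_le,\nonumber\\
D_{\lambda;\mu\nu}&=\sum_{ijl}X^i_\lambda Y^j_\mu Y^l_\nu\,\partial_iR_{jl}.
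\label{ED}
\end{align}
A phonon travelling along $\hat{\mathbf k}$ has $\sigma_\lambda=(k/2c_\lambda)^{1/2}$ and $\nabla\vartheta_\lambda=c_\lambda\sigma_\lambda\hat{\mathbf k}$. The matrix element connecting the phonons $\lambda{\mathbf k}$, $\mu{\mathbf p}$ and $\nu{\mathbf q}$ is therefore $(kpq/8c_\lambda c_\mu c_\nu)^{1/2}{\mathcal A}$, where
\begin{multline}
{\mathcal A}=E_{\lambda\mu\nu}+c_\mu c_\nu D_{\lambda;\mu\nu}\,\hat{\mathbf p}\cdot\hat{\mathbf q}\\
+c_\lambda c_\nu D_{\mu;\lambda\nu}\,\hat{\mathbf k}\cdot\hat{\mathbf q}+c_\lambda c_\mu D_{\nu;\lambda\mu}\,\hat{\mathbf k}\cdot\hat{\mathbf p}.
\label{amp}
\end{multline}
Using $d^3p=2\pi pq\,dp\,dq/k$, the golden rule becomes
\begin{multline}
\Gamma_\lambda(k)=\sum_{\mu\nu}\frac1{32\pi c_\lambda c_\mu c_\nu}\int\! dp\,dq\,(pq{\mathcal A})^2\\
\times\big[(1+\bar n_{\mu p}+\bar n_{\nu q})\,\delta(\omega_{\lambda k}-\omega_{\mu p}-\omega_{\nu q})\\
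+2(\bar n_{\mu p}-\bar n_{\nu q})\,\delta(\omega_{\lambda k}+\omega_{\mu p}-\omega_{\nu q})\big].
\label{golden}
\end{multline}
Here, $\bar n$ is the Bose function and the domain is $|p-q|\le k\le p+q$.

When all three phonons belong to the same branch, the energy shell lies at the edge of this domain. It is inside for $\beta_\lambda>0$ and outside for $\beta_\lambda<0$. The momenta are collinear, and ${\mathcal A}$ equals
\begin{equation}
C_\lambda=E_{\lambda\lambda\lambda}+3c_\lambda^2D_{\lambda;\lambda\lambda}.
\end{equation}
In the remaining processes, one branch $\lambda$ occurs once, with momentum ${\boldsymbol\ell}$, and the other branch $\bar\lambda$ occurs twice, with momenta ${\mathbf p}$ and ${\mathbf q}$. For $\lambda=+$, the conservation laws are ${\boldsymbol\ell}={\mathbf p}+{\mathbf q}$ and $c_+\ell=c_-(p+q)$. For $\lambda=-$, they are ${\boldsymbol\ell}={\mathbf p}-{\mathbf q}$ and $c_-\ell=c_+(p-q)$. The triangle inequality rules out the other assignments. In both cases $\hat{\boldsymbol\ell}\cdot(\hat{\mathbf p}+\hat{\mathbf q})=(c_\lambda/c_{\bar\lambda})(1+\hat{\mathbf p}\cdot\hat{\mathbf q})$ and $1-\hat{\mathbf p}\cdot\hat{\mathbf q}=|c_\lambda^2/c_{\bar\lambda}^2-1|\ell^2/2pq$. Equation \eqref{amp} then reduces to
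\begin{equation}
{\mathcal A}=A_\lambda-I_\lambda\left|\frac{c_\lambda^2}{c_{\bar\lambda}^2}-1\right|\frac{\ell^2}{2pq},
\label{onshell}
\end{equation}
where
\begin{align}
I_\lambda&=c_{\bar\lambda}^2D_{\lambda;\bar\lambda\bar\lambda}+c_\lambda^2D_{\bar\lambda;\lambda\bar\lambda},\nonumber\\
A_\lambda&=E_{\lambda\bar\lambda\bar\lambda}+c_\lambda^2D_{\bar\lambda;\lambda\bar\lambda}+I_\lambda.
\label{AI}
\end{align}

Consider first $T=0$, and let $s=c_+/c_-$. A slow phonon can only decay collinearly. A fast phonon can also decay into two slow ones, with momenta $k(s\pm t)/2$ and $|t|\le1$. In addition, it can emit a slow phonon with momentum $skt$ and retain the momentum $k(1-t)$, with $0\le t\le2/(s+1)$. Inserting \eqref{onshell} in \eqref{golden}, we obtain
\begin{equation}
\Gamma_-=\Theta(\beta_-)\frac{C_-^2k^5}{960\pi c_-^4}
\label{slow}
\end{equation}
and
\begin{align}
&\Gamma_+=\Theta(\beta_+)\frac{C_+^2k^5}{960\pi c_+^4}\nonumber\\
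&+\frac{k^5}{1024\pi c_+c_-^3}\int_{-1}^1\! dt\left[A_+(s^2-t^2)-2I_+(s^2-1)\right]^2\nonumber\\
&+\frac{k^5}{16\pi c_-^4}\int_0^{\frac2{s+1}}\! dt\,t^2\Big[A_-(1-t)-\frac{I_-}2(s^2-1)t^2\Big]^2,
\label{fast}
\end{align}
with $\Theta$ the step function. The integrands are polynomials, and the last two terms are fixed by thermodynamics alone.

At low but nonzero temperature, \eqref{golden} gives the widths for any ratio $\omega/T$ in the collisionless regime. This requires that $\omega$, and for the collinear terms also $|\beta_\lambda|kT^2/c_\lambda^2$, is large compared with the widths of the thermal phonons. For $\omega\ll T$, the dominant processes are those where a thermal phonon stays in its branch and its momentum is not bounded by a multiple of $k$. All others contribute $O(k^4T)$. The $I_-$ term in \eqref{onshell} is then negligible, and $\bar n_{\mu p}-\bar n_{\mu q}\simeq-c_\lambda k\,\bar n'(c_\mu p)$. With $-\int_0^\infty dp\,p^4\bar n'(cp)=4\pi^4T^4/15c^5$, we find
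\begin{align}
\Gamma_-&=\frac{\pi^3kT^4}{60}\left[\frac{A_-^2}{c_+^8}+\Theta(\beta_-)\frac{C_-^2}{c_-^8}\right],\nonumber\\
\Gamma_+&=\frac{\pi^3kT^4}{60}\,\Theta(\beta_+)\frac{C_+^2}{c_+^8}.
\label{landau}
\end{align}
The $A_-$ term is the analogue of the Landau-Rumer absorption of transverse sound in solids~\cite{Rumer}. It does not depend on the curvatures. Fermi phonons thus give a power law damping of a slow BEC mode throughout the BCS-BEC crossover, in contrast to the activated damping in the regime studied in Ref.~\cite{SZ}. Equations \eqref{slow}-\eqref{landau} are our first main result.

They simplify when the drag, which is of order ${\mathcal T}_{\rm BF}^2$, can be neglected. Then $X^i_\lambda=\sqrt{\rho_i}\,O_{i\lambda}$ and $Y^i_\lambda=O_{i\lambda}/\sqrt{\rho_i}$, where $O$ is a rotation by the mixing angle $\alpha$, and
\begin{equation}
D_{\lambda;\mu\nu}=\sum_i\frac{O_{i\lambda}O_{i\mu}O_{i\nu}}{\sqrt{\rho_i}}.
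\label{Dweak}
\end{equation}
It follows that $I_+^2+I_-^2=(c_+^2+c_-^2)^2(\rho_{\rm B}^{-1}+\rho_{\rm F}^{-1})\sin^2\!\alpha\cos^2\!\alpha$. The two integrals in \eqref{fast} vanish only if $A_\pm=I_\pm=0$. Hence, the fast branch is damped as soon as the modes mix, whatever the equation of state.

To first order in ${\mathcal T}_{\rm BF}$, the coupling adds ${\mathcal T}_{\rm BF}n_{\rm B}n_{\rm F}$ to $e$. The rotation $O$ then diagonalises a matrix with diagonal elements $c_{\rm B}^2,c_{\rm F}^2$ and off-diagonal element $\Lambda={\mathcal T}_{\rm BF}(n_{\rm B}n_{\rm F}/m_{\rm B}m_{\rm F})^{1/2}$. The coefficient $E_{\lambda\mu\nu}$ is given by \eqref{Dweak} with an extra factor $(2u_i-1)c_i^2$ in the sum, where $u_i=\partial\ln c_i/\partial\ln n_i$. We have $u_{\rm B}=1/2$, whereas $u_{\rm F}=1/3$ at unitarity and in the BCS limit. For $\alpha=0$, \eqref{slow} and \eqref{landau} reproduce the known rates $3k^5/320\pi\rho_{\rm B}$ and $3\pi^3kT^4/20\rho_{\rm B}c_{\rm B}^4$ of a pure BEC~\cite{Beliaev,Hohenberg}. For two identical condensates, the second term of \eqref{fast} is $(43+22s^2+7s^4)/72s$ times the first. This agrees with Ref.~\cite{RP} at $s=1$. The $s^5$ term in the preprint version of that work is absent, as it must be, since it would correspond to phonon pairs being created by a uniform flow.

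For small $\alpha=\Lambda/(c_{\rm B}^2-c_{\rm F}^2)$, the BEC-like branch has $A=2\alpha(u_{\rm F}c_{\rm F}^2+c_{\rm B}^2)/\sqrt{\rho_{\rm F}}$ and $I=\alpha(c_{\rm F}^2+c_{\rm B}^2)/\sqrt{\rho_{\rm F}}$. If $c_{\rm B}>c_{\rm F}$, it decays into two Fermi phonons at the rate
\begin{equation}
\frac{\alpha^2k^5}{256\pi\rho_{\rm F}s}\int_{-1}^1\! dt\left[1+u_{\rm F}s^2-(u_{\rm F}+s^2)t^2\right]^2.
\end{equation}
At unitarity and for $s\gg1$, the amplitude is $\propto1/3-t^2$. It is purely quadrupolar, as required by the vanishing bulk viscosity~\cite{Son}. If instead $c_{\rm B}<c_{\rm F}$, the Fermi phonons give the BEC-like branch the thermal width $\pi^3\alpha^2(u_{\rm F}+c_{\rm B}^2/c_{\rm F}^2)^2kT^4/15\rho_{\rm F}c_{\rm F}^4$.

We now turn to the avoided crossing. It occurs at long wavelengths when $c_{\rm B}\simeq c_{\rm F}\simeq c$. We therefore take $|c_{\rm F}-c_{\rm B}|/c$, $|\Lambda|/c^2$ and $|\beta_i|k^2/c$ to be of the same small order $\epsilon$, where $\beta_{\rm B}=1/8m_{\rm B}^2c_{\rm B}$ and $\beta_{\rm F}$ are the curvatures of the uncoupled modes. The fermions may interact arbitrarily strongly. To first order in $\epsilon$, the phase velocities are the eigenvalues of
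\begin{equation}
\begin{pmatrix}c_{\rm B}+\beta_{\rm B}k^2&\Lambda/2c\\ \Lambda/2c&c_{\rm F}+\beta_{\rm F}k^2\end{pmatrix},
\label{twolevel}
\end{equation}
whose normalised eigenvectors we denote by $O_{i\lambda}(k)$. All decays are now collinear to within angles $O(\sqrt\epsilon)$, and the cubic vertices involving both species are smaller than the others by a factor $\epsilon$. Hence ${\mathcal A}=2c^2V$, with
\begin{equation}
V=\sum_i\frac{1+u_i}{\sqrt{\rho_i}}\,O_{i\lambda}(k)O_{i\mu}(p)O_{i\nu}(q).
\end{equation}
The energy shell in \eqref{golden} lies inside the domain precisely when the collinear decay would release energy. At $T=0$, this yields
\begin{equation}
\Gamma_\lambda=\sum_{\mu\nu}\int_0^k\!\frac{dp}{8\pi}\,p^2q^2V^2\,\Theta(\omega_{\lambda k}-\omega_{\mu p}-\omega_{\nu q}),
\label{crossing}
\end{equation}
with $q=k-p$. Equations \eqref{twolevel}-\eqref{crossing} give the energies and widths of both branches all the way through the crossing at $k^2=(c_{\rm F}-c_{\rm B})/(\beta_{\rm B}-\beta_{\rm F})$. The splitting is $O(\epsilon ck)$ and the widths are $O(\epsilon^2ck)$, so the crossing is always resolved in this regime.

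When $|\Lambda|/c$ dominates $|c_{\rm F}-c_{\rm B}|$ and $|\beta_i|k^2$, the eigenvectors are $(1,\pm\eta)/\sqrt2$ with $\eta={\rm sgn}\,a_{\rm BF}$. Both branches then have the curvature $\bar\beta=(\beta_{\rm B}+\beta_{\rm F})/2$. With $\Gamma_i=(1+u_i)^2k^5/240\pi\rho_i$, \eqref{crossing} gives
\begin{align}
\Gamma_-&=\frac{\Theta(\bar\beta)}8\left(\sqrt{\Gamma_{\rm B}}-\eta\sqrt{\Gamma_{\rm F}}\right)^2,\nonumber\\
\Gamma_+&=\frac{\Gamma_{\rm B}+\Gamma_{\rm F}}2-\frac{\Theta(-\bar\beta)}8\left(\sqrt{\Gamma_{\rm B}}+\eta\sqrt{\Gamma_{\rm F}}\right)^2.
\label{interference}
\end{align}
The widths depend on the \emph{sign} of $a_{\rm BF}$, however small its magnitude. This cannot be captured by an induced interaction ${\mathcal T}_{\rm BF}^2\chi$. For repulsive coupling to a unitary gas, the two amplitudes in $\Gamma_-$ cancel at $\rho_{\rm F}/\rho_{\rm B}=64/81$. Equal densities of $^6$Li and $^7$Li are close to this ratio.

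If $c_{\rm B}$ is well below $c_{\rm F}$, the crossing generally lies outside the hydrodynamic range. For weak coupling to a dilute BEC, the rate of energy transfer to the fermions can nevertheless be expressed through their exact structure factor $S(q,\omega)=-{\rm Im}\,\chi/\pi$. In terms of the density $\delta n$ and phase $\theta$ of the BEC, the cubic part of $H_{\rm B}$ is
\begin{equation}
\int\! d^3r\left[\frac{\delta n(\nabla\theta)^2}{2m_{\rm B}}-\frac{\delta n(\nabla\delta n)^2}{8m_{\rm B}n_{\rm B}^2}\right].
\label{cubicB}
\end{equation}
A Bogoliubov excitation has $\delta n=(n_{\rm B}S_k)^{1/2}$ and $\nabla\theta={\mathbf k}\,\delta n/2n_{\rm B}S_k$, where $S_k=k^2/2m_{\rm B}\varepsilon_k$. The potential $U={\mathcal T}_{\rm BF}\delta n_{\rm F}$ couples linearly to $\delta n$, and drives the wave $\delta n=\chi_{\rm B}U$, $\nabla\theta=m_{\rm B}\omega{\mathbf q}\,\delta n/n_{\rm B}q^2$. Inserting this wave and two excitations in \eqref{cubicB} gives the amplitude ${\mathcal F}U$ for the transition ${\mathbf k}\to{\mathbf k}'={\mathbf k}-{\mathbf q}$, with $\omega=\varepsilon_k-\varepsilon_{k'}$ and
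\begin{multline}
{\mathcal F}=\frac1{4m_{\rm B}^2\sqrt{S_kS_{k'}}\,(\omega^2-\varepsilon_q^2)}\Big[q^2{\mathbf k}\cdot{\mathbf k}'(1-S_kS_{k'})\\
-q^4S_kS_{k'}+2m_{\rm B}\omega\,{\mathbf q}\cdot(S_k{\mathbf k}'+S_{k'}{\mathbf k})\Big].
\end{multline}
The processes which leave the Fermi gas excited thus occur at the rate
\begin{equation}
\Gamma^{\rm em}=2\pi{\mathcal T}_{\rm BF}^2\int\!\frac{d^3q}{(2\pi)^3}\,{\mathcal F}^2\,S(q,\varepsilon_k-\varepsilon_{k'}),
\label{emission}
\end{equation}
which adds to that for decay into two Bogoliubov excitations. Equation \eqref{emission} holds up to the momentum where $\varepsilon_k$ first meets the fermionic spectrum, since until then the denominator of ${\mathcal F}$ cannot vanish on the support of $S$.

Emission of soft Fermi phonons starts at the momentum $k_c$ where $d\varepsilon_k/dk=c_{\rm F}$~\cite{ZZ}, which is reached before $\varepsilon_k=c_{\rm F}k$. Close to $k_c$, we have $S=n_{\rm F}q\,\delta(\omega-c_{\rm F}q)/2m_{\rm F}c_{\rm F}$. The angular integral of the delta function is $2\pi/c_{\rm F}q$ for $q<2(k-k_c)$, so that
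\begin{equation}
\Gamma^{\rm em}=\frac{2{\mathcal T}_{\rm BF}^2n_{\rm F}}{3\pi m_{\rm F}c_{\rm F}^2}\left(\frac{c_{\rm B}^2S_{k_c}+c_{\rm F}k_c/m_{\rm B}}{c_{\rm F}^2-c_{\rm B}^2}\right)^2(k-k_c)^3.
\end{equation}
The result of Ref.~\cite{ZZ} is the free particle limit ${\mathcal F}=1$. The response of the condensate roughly doubles the rate at $c_{\rm F}=2c_{\rm B}$.

Finally, we ask whether the slow branch needs to decay at all at $T=0$. We can answer this for the whole range $\omega<2\Delta$ in the BCS limit. We work to leading order in $k_{\rm F}a_{\rm F}$, $k_{\rm F}a_{\rm BF}$ and $n_{\rm B}a_{\rm B}^3$, where \eqref{secular} holds with the QRPA response and with $\Delta$ the actual gap of the mixture. The ratios $\omega/\Delta$ and $v_{\rm F}k/\Delta$ are arbitrary, with $v_{\rm F}$ the Fermi velocity. Define
\begin{gather}
z_0=\frac{\omega^2}{4\Delta^2},\qquad z=z_0y,\qquad y=1-\frac{v_{\rm F}^2x^2}{c^2},\nonumber\\
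f(z)=\int_0^1\!\frac{dt}{1-z(1-t^2)},
\end{gather}
and let $\langle\ldots\rangle=\int_0^1dx\ldots$ be the Fermi surface average. The integral representation shows that $f$, $f'$, $(f-1)/z$ and $zf$ all increase with $z$ for $z<1$. Also, $f(0)=1$ and $f'(0)=2/3$.

The response in this limit is well known~\cite{VGL,Leggett}. Amplitude fluctuations decouple by particle-hole symmetry. The density bubble is $\Pi_{nn}=-{\mathcal N}[1+z_0\langle(f-1)/z\rangle]$, with ${\mathcal N}=m_{\rm F}k_{\rm F}/\pi^2$. The inverse phase propagator is $\Pi_{\theta\theta}=-{\mathcal N}\langle zf\rangle$, and the mixed bubbles obey $\Pi_{n\theta}\Pi_{\theta n}={\mathcal N}^2z_0\langle f\rangle^2$. Eliminating the phase gives
\begin{equation}
\frac\chi{\mathcal N}=-1-z_0\Big\langle\frac{f-1}z\Big\rangle+z_0\frac{\langle f\rangle^2}{\langle zf\rangle}.
\label{chiBCS}
\end{equation}
The Anderson-Bogoliubov mode is the zero of $\langle zf\rangle$. At fixed $k$, this average increases with $\omega$, so it is negative on the slow branch. Since $\langle zf\rangle\ge\langle z\rangle$, that branch has $c<v_{\rm F}/\sqrt3$.

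The key step is to write \eqref{chiBCS} as the stationary value, with respect to a number $r$, of
\begin{equation}
\frac\chi{\mathcal N}=-1+\Big\langle\frac{1-(1-ry)^2f(z_0y)}y\Big\rangle.
\label{variational}
\end{equation}
The stationary point is $r=\langle f\rangle/\langle yf\rangle$, and the singularity at $y=0$ is removable. Along a ray $\omega=ck$, $y$ is fixed, and by stationarity we need not differentiate $r$. Therefore
\begin{equation}
\frac{\partial\chi}{\partial z_0}\Big|_c=-{\mathcal N}J,\qquad J=\langle(1-ry)^2f'(z)\rangle>0.
\label{ray}
\end{equation}
The induced interaction thus becomes more attractive with increasing $k$ along \emph{every} ray, on either side of the pole. This extends the known concavity of the Anderson-Bogoliubov mode~\cite{Combescot,Kurkjian2016} to a property of the entire subgap response.

We now differentiate \eqref{secular} along a branch. The right hand side decreases with $c$ at fixed $k$. At fixed $c$, its derivative with respect to $k^2$ is $1/4m_{\rm B}^2-\mu_{\rm ind}c^2J/4m_{\rm B}\Delta^2$, where $\mu_{\rm ind}=n_{\rm B}{\mathcal T}_{\rm BF}^2{\mathcal N}$. Consequently,
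\begin{equation}
{\rm sgn}\,\frac{dc}{dk}={\rm sgn}\left(\Delta^2-m_{\rm B}\mu_{\rm ind}c^2J\right).
\label{sign}
\end{equation}
For $k\to0$, we have $r=1/\langle y\rangle$ and $\langle x^4\rangle-\langle x^2\rangle^2=4/45$, which gives $J=(8/15)(1-3c^2/v_{\rm F}^2)^{-2}$. This fixes the step functions in \eqref{slow}-\eqref{landau}:
\begin{equation}
\beta_\lambda<0\quad\Longleftrightarrow\quad\Delta^2<\frac8{15}\,\frac{m_{\rm B}\mu_{\rm ind}c_\lambda^2}{(1-3c_\lambda^2/v_{\rm F}^2)^2}.
\label{concave}
\end{equation}

On the slow branch, we can also bound $J$ for all $k$. There $r<0$, so that $(1-ry)^2\ge1$ and $f'\ge2/3$ in the interval $0<x<c/v_{\rm F}$ where $y>0$. Hence $J\ge2c/3v_{\rm F}$. By \eqref{sign}, the phase velocity $c_-(k)=\omega_{-k}/k$ decreases strictly as long as
\begin{equation}
c_-(k)>c_*=\left(\frac{3v_{\rm F}\Delta^2}{2m_{\rm B}\mu_{\rm ind}}\right)^{1/3}.
\label{cstar}
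\end{equation}
The energy itself increases with $k$. To see this, write the average in \eqref{variational} as $z_0\langle-(f-1)/z+2\tilde rf-\tilde r^2zf\rangle$ with $\tilde r=r/z_0<0$. Each term decreases with $z$, so $\chi$ increases with $k$ at fixed $\omega$. The difference between the left and right hand sides of \eqref{secular} then decreases with $k$ and increases with $\omega$, which gives $d\omega_{-k}/dk>0$.

Suppose that $c_-(0)>c_*$, and take $k$ below the first momentum where $c_-(k)=c_*$. We apply the kinematic argument familiar from helium~\cite{Maris}. Fermionic quasiparticles are created in pairs, which costs at least $2\Delta>\omega_{-k}$. Any decay products must therefore lie on the two sound branches. Each has an energy below $\omega_{-k}$, and so its momentum obeys $p_j<k$. Its energy is then at least $c_-(p_j)p_j>c_-(k)p_j$. Momentum conservation requires $\sum_jp_j\ge k$, so the total energy would exceed $\omega_{-k}$. The excitation therefore cannot decay into \emph{any} number of others.

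This stable window fills the gap as $\Delta$ is reduced. Fix any $z_0<1$ and let $c/v_{\rm F}\to0$. Then $z\to-\infty$ for all $x>0$, so $\langle f\rangle$ and $\langle(f-1)/z\rangle$ vanish while $\langle zf\rangle\to-\infty$. It follows that $\chi\to-{\mathcal N}$. At smaller $z_0$ on the same ray, $\langle yf\rangle$ is still negative, so no pole is met and $\chi$ is larger by \eqref{ray}. Equation \eqref{secular} would then require $c^2\ge c_{\rm B}^2-\mu_{\rm ind}/m_{\rm B}$ in this limit, and the right hand side is positive in a miscible mixture. This contradicts $c\to0$. Below any fixed fraction of $2\Delta$, the phase velocity thus stays above a constant independent of $\Delta$, whereas $c_*\propto\Delta^{2/3}$. That entire part of the slow branch is stable for small enough $\Delta$.

As an illustration, take $^6$Li and $^7$Li with $n_{\rm B}=n_{\rm F}=10^{13}\,{\rm cm}^{-3}$ and $a_{\rm B}=a_{\rm BF}=400a_0$, as in Ref.~\cite{KB}. In terms of the Fermi energy $\epsilon_{\rm F}$, we have $\mu_{\rm ind}\simeq0.019\epsilon_{\rm F}$ and $m_{\rm B}c_-^2\simeq0.082\epsilon_{\rm F}$. According to \eqref{concave}, the Beliaev decay of long wavelength BEC phonons is switched off for $\Delta\lesssim0.03\epsilon_{\rm F}$. Their leading thermal damping is then the $A_-$ term in \eqref{landau}.

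In conclusion, we obtained the widths of the sound modes of a Bose-Fermi superfluid mixture below the pair-breaking threshold. At long wavelengths, they are fixed for all couplings by the equation of state, the drag, and the signs of two curvatures. Near an avoided crossing, interference between the two superfluids makes them sensitive to the sign of $a_{\rm BF}$. In the BCS limit, the induced interaction removes the Beliaev decay of the condensate altogether. These effects could be probed by Bragg spectroscopy in a box potential. Several questions remain open. At strong Bose-Fermi coupling, the signs of $\beta_\pm$ must be supplied by a microscopic theory. Our results at larger momenta are restricted to weak Bose-Fermi coupling, and they do not include the intrinsic width of a short wavelength Fermi mode. It would also be interesting to determine how far towards unitarity the stable window persists.

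\end{document}
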